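# Self-similar extinction for diffusive Hamilton–Jacobi equations in the whole extinction range

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $u_t-\Delta_pu+|\nabla u|^q=0$ in $\mathbb R^N$ for $2N/(N+1)<p\le2$ and $0<q<p/2$. The shape of solutions at the extinction time was known only for $q=p-1$ and radial data. For all these exponents we prove that there is exactly one fast-decaying self-similar profile, which settles a conjecture of Iagar and Laurençot. This profile attracts all radial nonincreasing solutions whose initial decay exponent exceeds the optimal threshold $q/(1-q)$. In particular, we obtain their exact extinction rate, profile and support radius for the classical equation $u_t-\Delta u+|\nabla u|^q=0$, $0<q<1$. For $q>p-1$ we need no symmetry or monotonicity, and the convergence is uniform in relative error.

## 1. Introduction

Consider

$$u_t=F[u]:=\Delta_pu-|\nabla u|^q\quad\text{in }\mathbb R^N\times(0,\infty),\qquad \frac{2N}{N+1}<p\le2,\quad 0<q<\frac p2. \tag{1.1}$$

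We write $T$ for the extinction time and $\tau=T-t$. Put

$$m=p-1,\quad n=N-1,\quad \nu=\frac1{p-2q},\quad \alpha=(p-q)\nu,\quad \beta=(q-m)\nu,\quad \sigma_0=\frac q{1-q}.$$

If $\beta>0$, let $\mu=\alpha/\beta$ and $K=\mu^{-1}(m(\mu+1)-n)^{1/(q-m)}$. If $\beta\le 0$, let $\mu=\infty$.

Radial self-similar solutions have the form $\tau^\alpha f(|x|\tau^\beta)$, where

$$(|f'|^{p-2}f')'+\frac nr|f'|^{p-2}f'+\alpha f+\beta rf'-|f'|^q=0,\qquad f'(0)=0. \tag{1.2}$$

A *profile* is a nonnegative, nonincreasing solution $f\not\equiv0$ of (1.2) with $f$ and $|f'|^{p-2}f'$ in $C^1[0,\infty)$.

### Previous results

Extinction occurs if $u_0=O(|x|^{-\sigma_0})$, and fails for positive data with $|x|^{\sigma_0}u_0\to\infty$ [2, 10, 12]. The best results I know on the behaviour as $t\to T$ are the following.

* **$q=p-1$.** Iagar and Laurençot [8, 9] proved uniqueness of the fast-decaying profile. They proved convergence to it, without a rate, for radial nonincreasing $u_0\le Ce^{-|x|/(p-1)}$. Their proof uses a variational structure specific to this exponent.
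* **$q>p-1$.** They proved $\|u(t)\|_\infty\asymp\tau^\alpha$ when $u_0\le C|x|^{-\mu}$, and asked about slower tails [10]. In [11] they constructed fast-decaying profiles, proved uniqueness for $N=1$, and conjectured it for $N\ge2$. Convergence was open.
* **$q<p-1$, which includes $p=2$.** Iagar, Laurençot and Stinner [12] proved single-point extinction for a special class of radial nonincreasing data. For $p=2$ they placed the radius of the support between $c\tau^{1/(2-q)}$ and $C\tau^{(1-q)/(4-2q)}$. The sharp rates and the limiting shape were open; see the introductions of [8, 10].

### New results

**Theorem 1.** *There is exactly one profile $f$ such that $f(r)=O(r^{-s})$ for some $s>\sigma_0$.*

* *If $q<p-1$, its support is a compact interval $[0,R]$.*
* *If $q=p-1$, it is positive and decays exponentially.*
* *If $q>p-1$, then $r^\mu f(r)$ increases to $K$.*

In the next two theorems we assume

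$$0\le u_0\in W^{1,\infty}(\mathbb R^N),\qquad u_0\not\equiv0,\qquad u_0(x)\le C(1+|x|)^{-s}\ \text{ for some }s>\sigma_0. \tag{H}$$

**Theorem 2.** *Let $q\le p-1$, and let $u_0$ be radial, nonincreasing and satisfy (H). There are $\delta=\delta(N,p,q)>0$ and $C>0$ such that, with $\varepsilon=C\tau^\delta$,*

$$(1-\varepsilon)f\big((1+\varepsilon)|y|\big)\le\tau^{-\alpha}u(\tau^{-\beta}y,t)\le(1+\varepsilon)f\big((1-\varepsilon)|y|\big)$$

*for all $y\in\mathbb R^N$ and all $t<T$ close to $T$.*

For $p=2$ and $0<q<1$ this gives

$$\|u(t)\|_\infty\sim f(0)\,(T-t)^{\frac{2-q}{2-2q}},\qquad \text{radius of }\operatorname{supp}u(t)\sim R\sqrt{T-t},$$

with constants that do not depend on $u_0$.

**Theorem 3.** *Let $q>p-1$ and let $u_0$ be any function satisfying (H). Then*

$$\lim_{t\uparrow T}\ \sup_{x\in\mathbb R^N}\left|\frac{u(x,t)}{\tau^\alpha f(|x|\tau^\beta)}-1\right|=0 .$$

The threshold $\sigma_0$ in (H) is optimal, by the non-extinction result above. For $q<p-1$ some assumption on the shape of $u_0$ is necessary, since two distant copies of a bump vanish at two different points. Non-radial data with $q\le p-1$ are not treated here.

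### Method

Let $U(r,\theta)=\theta^\alpha f(r\theta^\beta)$. We write a radial solution as $u=U(k(t)r,\theta(r,t))$, where the dilation factor $k(t)$ is at our disposal. The key fact is that the ratio $|U_r|^q/U_\theta$ increases with $r$. As a result, $\theta$ stays nonincreasing in $r$ when $k<1$, and nondecreasing when $k>1$. This persists while $k$ moves from $0$, or from $\infty$, towards $1$, and so $u$ is squeezed onto $U$.

Comparing slopes with those of a family of known functions is a classical idea [4, 5], as are two-point maximum principles (see [1]) and Aleksandrov reflection. The large-amplitude rescaling in Section 2 is also used in [8, 11].

We use repeatedly the relations

$$\alpha+\beta=\nu,\qquad (1-q)\alpha-q\beta=(2-p)\alpha-p\beta=1,\qquad 1+\beta>0,\qquad (2-p)\Big(\frac nm-1\Big)<p. \tag{1.3}$$

The last one is equivalent to $p>2N/(N+1)$. They imply $\mu>\max\{\sigma_0,\,n/m-1\}$.

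If $\beta>0$, then for constants $\phi>0$,

$$\frac{F[\phi r^{-\mu}]}{\phi r^{-\mu}}=r^{1/\beta}J(\phi),\qquad J(\phi)=\mu^q\big(K^{q-m}\phi^{m-1}-\phi^{q-1}\big). \tag{1.4}$$

Thus $J(\phi)$ has the sign of $K-\phi$, and $Kr^{-\mu}$ solves the differential equation in (1.2).

## 2. Construction of the profile

Set $w=-f'$, $z=w^m$ and $h=\alpha f-\beta rw$. Then (1.2) reads

$$z'+\frac nrz=h-w^q. \tag{2.1}$$

Define

$$g=\frac{w^q}h,\qquad X=\frac{rw}h,\qquad \sigma=\frac{rw}f,\qquad b=rf^{\beta/\alpha}.$$

**Proposition 2.1.** *There is a profile with the behaviour listed in Theorem 1. With $R=\infty$ when $\beta\ge0$, it satisfies $f,w,h,g',X'>0$ on $(0,R)$, and:*

(a) *$b'>0$ on $[0,R)$. If $\beta\le0$, then $b(R-)=\infty$. If $\beta>0$, then $b(\infty)=K^{1/\mu}$ and $\sigma(\infty)=\mu$.*

(b) *$wf^{-1/(p-q)}$ has a finite positive limit as $r\to R$.*

(c) *There is $c_*>0$ such that $c_*X'\le f^{1/\alpha}\,b^{\,l}\,g'$ on $(0,R)$ for all $l\in[0,1]$.*

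The proof occupies the rest of this section.

### 2.1. Identities

Given $f(0)=a>0$, write $z=r\zeta$. Then (2.1) becomes

$$f(r)=a-\int_0^r(\rho\zeta)^{1/m}d\rho,\qquad \zeta(r)=\int_0^1\rho^n\,(h-w^q)(r\rho)\,d\rho .$$

On a short interval this system is a contraction near the constants $(a,\alpha a/N)$. So there is a unique local solution, and $f,z$ are $C^1$ up to $r=0$. It is smooth, and depends continuously on $a$, as long as $w>0$. Let $I_a=(0,R_a)$ be the maximal interval on which $f,w,h>0$. On $I_a$ we have $0<\sigma<\mu$ and $X=\sigma/(\alpha-\beta\sigma)$.

In this section a dot denotes $r\,d/dr$. Put

$$Y=\frac{\dot w}w,\quad E=1+(q-m)Y,\quad Z=\frac{rh}z,\quad B=b^{p-q},\quad L=rw^{q-m}=Zg=B\sigma^{q-m},$$

$$S=1+Y+\sigma,\qquad Q=qY+\nu EX,\qquad \chi(\sigma)=\frac{\sigma^q}{\alpha-\beta\sigma}.$$

The definitions give $g=\chi(\sigma)r^{-q}f^{q-1}$ and

$$\frac{\dot h}h=-\nu EX,\qquad \frac{\dot B}B=\frac{\alpha-\beta\sigma}\nu>0,\qquad \frac{\dot\sigma}\sigma=S,\qquad \frac{\dot X}X=\frac{\alpha S}{\alpha-\beta\sigma}=1+(1-q)Y+Q, \tag{2.2}$$

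$$\frac{\dot g}g=Q=(q+\beta X)S+(1-q)(\sigma-\sigma_0),\qquad (q+\beta X)E=q+(q-m)Q. \tag{2.3}$$

Equation (2.1) says

$$mY+n=Z(1-g)=L\,(1/g-1). \tag{2.4}$$

Differentiating it, with $\dot L=LE$, gives

$$m\dot Y=Z\big[1-mY-E(\nu X+g)\big]=(mY+n)E-ZQ. \tag{2.5}$$

Finally,

$$\dot Q=(q+\beta X)\dot Y+\nu E\dot X=\Psi Q+q\Big[\frac nm-(1-q)Y^2\Big], \tag{2.6}$$

where $\Psi$ is smooth on $I_a$. Indeed, modulo smooth multiples of $Q$, the two middle terms equal $q(Y+n/m)$ and $-qY(1+(1-q)Y)$.

As $r\to0$ we have $Z\to N$, $Y\to1/m$, $S\to p/m$ and $E,Q\to q/m$, locally uniformly in $a$.

**Lemma 2.2.** *If $\beta<0$, or if $S\ge0$ on $I_a$, then $E>0$, $Y<1/m$ and $w^q\le\alpha a$ on $I_a$. If $S,Q\ge0$ on $I_a$, then $S,Q>0$ on $I_a$.*

*Proof.* If $\beta\ge0$, then $\nu E=\alpha-\beta\sigma+\beta S>0$. If $\beta<0$, a first zero of $E$ would have $Y=1/(m-q)>1/m$ and $\dot Y\ge0$, contradicting (2.5).

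Now (2.5) gives $\dot Y<0$ wherever $Y\ge1/m$. Since $Y(0+)=1/m$, we get $Y<1/m$. Also $h$ decreases from $\alpha a$, so $z'<0$ wherever $w^q\ge\alpha a$. Hence $w^q\le\alpha a$.

Suppose $S,Q\ge0$. At a zero of $Q$ we have $\dot Q=0$, $qY=-\nu EX<0$ and $q+\beta X=q/E$. By (2.6),

$$\dot Y=-\nu E^2\dot X/q,\qquad 0\le\ddot Q=2(1-q)\nu E^2\,Y\dot X .$$

So $\dot X\le0$. Thus *every zero of $Q$ is a zero of $S$.*

At a zero $r_0$ of $S$ we have $\dot S=0$, hence $\dot\sigma=\ddot\sigma=\dot X=\dot Y=0$. Differentiating (2.5) gives $0\le m\ddot S=-ZEgQ$, so $Q=0$. Then (2.3)–(2.5) give $\sigma=\sigma_0$, $g=1$ and $n/m=-Y=1+\sigma_0$.

It follows that the power $f(r_0)(r/r_0)^{-\sigma_0}$ is $p$-harmonic and has $g\equiv1$. So it solves (2.1), with the same Cauchy data as $f$ at $r_0$. This is impossible, since $f$ is bounded near $0$. ∎

### 2.2. Shooting

Call $a$ *crossing* if $R_a<\infty$ and $w$ has a finite positive limit at $R_a$. The solution then continues smoothly beyond $R_a$. We have $f(R_a)=0$ if $\beta\le0$, and $h(R_a)=0<f(R_a)$ if $\beta>0$. Let

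$$\mathcal G=\{a>0:\ a\text{ is crossing and }S,Q>0\text{ on }I_a\}.$$

**Step 1: $\mathcal G$ is open.** Let $a\in\mathcal G$. The functions $fS=f(1+Y)+rw$ and $hQ=qYh+\nu Erw$ extend smoothly across $R_a$. By continuous dependence, it suffices to show that both are positive at $R_a$ and that the zero of $f$ or $h$ there is simple.

For $\beta\le0$ the zero of $f$ is simple and $fS=rw>0$. If $\beta=0$, then $hQ=\nu rw>0$. If $\beta<0$, then $h>0$ and $\beta X=-1$, so (2.3) gives $(m-q)Q=q+(1-q)E>0$.

For $\beta>0$ we have $\sigma(R_a)=\mu$. If $S(R_a)=0$, then (2.1) gives $L=m(\mu+1)-n$ at $R_a$. So $f$ has the same Cauchy data there as $Kr^{-\mu}$, which is impossible. Hence $S>0$, $\nu E=\beta S>0$ and $hQ=-\dot h=\nu Erw>0$ at $R_a$.

**Step 2: large $a$ belong to $\mathcal G$.** The substitution $f(r)=a\tilde f(a^{(2-p)/p}r)$ preserves $\sigma,X,Y,S,Q$. It leads to $\tilde f(0)=1$ and to (2.1) with $w^q$ multiplied by $a^{(2q-p)/p}$, which tends to $0$.

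Consider the limit problem, in which $w^q$ is absent from (2.1). It satisfies $mY+n=Z>0$. The identities (2.2), (2.5), (2.6) and the second identity in (2.3) hold with $g=0$.

At a zero of $S$ we would have $\sigma=-1-Y<n/m-1$. By (2.5) and (1.3),

$$m\dot S=Z\,[p-(2-p)\sigma]>0$$

there. So $S$ has no first zero, and $S>0$. As in Lemma 2.2, $E>0$ and $Y<1/m$.

The function $r^nz$ increases. If the interval $I$ were unbounded, then $w\ge cr^{-n/m}$ for $r\ge1$. This forces $n>m$ and $f\ge cr^{1-n/m}$, so the increasing function $\sigma$ is at most $n/m-1<\mu$. By (1.3),

$$Z=r^pf^{2-p}(\alpha-\beta\sigma)\sigma^{-m}\to\infty,$$

contradicting $Z=mY+n<N$. Hence the limit solution is crossing.

At its endpoint $fS$ and $hQ$ are positive, as in Step 1. (For $\beta>0$, use $S\ge\mu+1-n/m>0$ there.) So $Q>0$ near both ends of $I$.

At a zero of $Q$ we have $-Y=\nu X/(q+\beta X)$ with $q+\beta X>0$. This expression increases with $X$, and $X$ increases strictly with $r$. By (2.6), $\dot Q$ is therefore strictly decreasing along the zero set of $Q$. But $\dot Q\le0$ at the first zero and $\dot Q\ge0$ at the last. So there is at most one zero, and $Q\ge0$. The italicized assertion in the proof of Lemma 2.2, whose proof does not involve $g$, now gives $Q>0$.

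The continuity argument of Step 1 shows that $a\in\mathcal G$ for large $a$.

**Step 3: a uniform bound.** At $\sigma_0$ we have $\sigma\chi'/\chi=q(1+\beta)>0$. Fix $\sigma_0<\sigma_1<\sigma_2<\mu$ with $\chi(\sigma_1)<\chi(\sigma_2)$. Whenever $S\ge0$ on $I_a$, we have $-1-\sigma\le Y<1/m$, so (2.4) gives

$$|1/g-1|\le C/B\qquad\text{for }\sigma\text{ in a fixed compact subset of }(0,\infty). \tag{2.7}$$

For $a\in\mathcal G$ the function $\sigma$ increases from $0$ to $\mu$. Define $r_i$ by $\sigma(r_i)=\sigma_i$. Since $r^{-q}f^{q-1}$ increases on $[r_1,r_2]$,

$$g(r_1)/g(r_2)\le\chi(\sigma_1)/\chi(\sigma_2)<1 .$$

If $B(r_1)$ were large, (2.7) would make both $g(r_1)$ and $g(r_2)$ close to $1$. Hence there is $C_1$, independent of $a\in\mathcal G$, such that

$$B\le C_1\quad\text{wherever }\sigma<\sigma_1. \tag{2.8}$$

Next, $w\le(\alpha a)^{1/q}$. For a small fixed $c>0$ this gives $f\ge a/2$ and $\sigma<\sigma_1$ up to $r=ca^{1-1/q}$. At that point $B\ge c'a^{2-p/q}$. Since $p>2q$, (2.8) implies $a_*:=\inf\mathcal G>0$.

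### 2.3. The threshold solution

From now on $f(0)=a_*$ and $R=R_{a_*}$. By continuous dependence and Lemma 2.2, $S,Q>0$ and (2.8) holds. In particular $g',X'>0$. Since $\mathcal G$ is open, $a_*\notin\mathcal G$, so $a_*$ is not crossing.

We claim that $f\to0$, $\sigma\to\mu$ and $g\to\infty$ as $r\to R$.

If $R<\infty$, then $z'$ is bounded, so $w$ has a limit, which must be $0$. Then $f=rw/\sigma\to0$, which forces $\sigma\to\infty$ and $\beta\le0$.

If $R=\infty$ and $\lim\sigma<\mu$, then $B\to\infty$ by (2.2). By (2.8), $\sigma\ge\sigma_1$ eventually, so $g=\chi(\sigma)r^{-q}f^{q-1}\to\infty$. This contradicts (2.7). Hence $\sigma\to\mu$ and $f=O(r^{-\sigma_1})$.

In both cases $\liminf_{r\to R}rw^{1-q}=0$. So the increasing function $g=X/(rw^{1-q})$ tends to $\infty$, and the claim is proved.

We now use the identities

$$\frac{w^{p-q}}f=\frac\sigma L,\qquad \Gamma:=\frac{g'}{X'}=\frac{w^{2q-p}}{L}\cdot\frac{Q}{\dot X/X}. \tag{2.9}$$

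*Case $\beta>0$.* Here $R=\infty$, and (2.4) reads

$$B\sigma^{q-m}(1-1/g)=m(1+\sigma-S)-n.$$

So the increasing function $B=(r^\mu f)^{q-m}$ is bounded. Hence $S$ has a limit, which is $0$ because $\sigma$ is bounded. Thus $L\to m(\mu+1)-n$ and $r^\mu f\uparrow K$, and (b) follows from (2.9). Since $Y\to-1-\mu<-1/(1-q)$, (2.2) gives $Q\ge\dot X/X$ for large $r$. Therefore $\Gamma\ge cw^{2q-p}$ for large $r$.

*Case $\beta\le0$.* Near $R$ we have $z'\le-\frac12z^{q/m}$.

If $\beta<0$, this forces $R<\infty$. Then $f,w,z'\to0$ at $R$, so $f$ extended by zero is a profile. If $\beta=0$, we also have $z'\ge-(1+n/r)z$. So $R=\infty$, and $w,f$ decay exponentially.

In both cases $L\to\infty$, and (2.4) gives $mY\sim-L$. By l'Hôpital's rule,

$$\lim_{r\to R}\frac{w^{p-q}}f=\lim_{r\to R}\frac{-(p-q)Y}L=\frac{p-q}m .$$

This proves (b), and shows that $\sigma\asymp L$. By (2.2), $Q\ge cL$ near $R$.

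Moreover $\dot X/X$ is bounded near $R$. For $\beta<0$ this follows from (2.2) and $S\le p/m+\sigma$. For $\beta=0$ we have $\dot X/X=S=O(r)$ and $\sigma\asymp L=r$, while $g\asymp f^{m-1}$ grows exponentially. Hence

$$m\dot Y=\frac rg(1-mY-\sigma)-r=O(r).$$

So $\dot S=\sigma S+\dot Y$ yields $S'\ge c(S-C)$ for large $r$. Since $S=O(r)$, it follows that $S\le C$ for large $r$.

By (2.9) we again have $\Gamma\ge cw^{2q-p}$ near $R$.

*Conclusion.* Part (a) follows from (2.2) and the limits just found. By (b), $\Gamma\ge cf^{-1/\alpha}$ near $R$. Near $0$ we have $b\asymp r$ and $\Gamma\asymp r^{-(p-q)/m}$, with $(p-q)/m>1$. So $\Gamma f^{1/\alpha}\min\{1,b\}$ has a positive lower bound on $(0,R)$. This proves (c) and completes the proof of Proposition 2.1. ∎

## 3. A two-point maximum principle

We use the following known facts for data $0\le u_0\in W^{1,\infty}(\mathbb R^N)$.

**(F1)** There is a unique bounded continuous viscosity solution of (1.1). It is nonnegative, has bounded gradient, and is a weak solution (classical if $p=2$). The comparison principle holds, in $\mathbb R^N$ and in half-spaces. In particular the flow is a contraction in $L^\infty$. Radial nonincreasing data give radial nonincreasing solutions. See [6, 7, 13] and [12, §2].

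**(F2)** The gradient $\nabla u$ is uniformly continuous on $\mathbb R^N\times[t_1,\infty)$ for each $t_1>0$. This is the interior gradient Hölder estimate for $u_t-\Delta_pu\in L^\infty$ [3]. Where $\nabla u\neq0$, the solution is smooth by classical parabolic theory.

**(F3)** If $\beta>0$, then $|\nabla u^{-1/\mu}|\le C\big(1+\|u_0\|_\infty^{1/(\alpha p)}t^{-1/p}\big)$ where $u>0$. See [7, Theorem 1.3(iii)] and [11, §1].

In (H) we may assume $s<\mu$. Let $M=\|u_0\|_\infty$. The function $M(\rho/r)^s$ is a supersolution wherever

$$(sM)^{q-m}\rho^{p-q}(r/\rho)^{p-q-s(q-m)}\ge m(s+1)-n .$$

For large $\rho$ this holds on $r\ge\rho/2$. Hence, for large $\rho$,

$$u(x,t)\le M\min\{1,(\rho/|x|)^s\}\qquad\text{for all }t\ge0. \tag{3.1}$$

In the rest of Section 3 and in Section 4, $u=u(r,t)$ is a radial nonincreasing solution satisfying (H).

Let $A(y)=|y|^{p-2}y$. Note that $A^{-1}\in C^1$. Call $\psi(r,t)$ *regular* if $\psi$ and $A(\psi_r)$ are $C^1$ and $\psi_r=0$ at $r=0$. Then $\Delta_p\psi=\partial_rA(\psi_r)+nA(\psi_r)/r$ is continuous. Local extrema at time $t_0$ are always understood relative to $t\le t_0$, and $r=0$ is allowed.

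**Lemma 3.1.** *Let $\psi$ be regular and $t_0>0$. If $u-\psi$ has a local minimum at $(r_0,t_0)$, then $\psi_t\ge F[\psi]$ there. At a local maximum, $\psi_t\le F[\psi]$.*

*Proof.* Consider a minimum, of value $0$. At that point $u_r=\psi_r$. Define a regular function $\psi^\epsilon$ by

$$A(\psi^\epsilon_r)=A(\psi_r)-\epsilon(r-r_0),\qquad \psi^\epsilon(r_0,t)=\psi(r_0,t)-\epsilon(t_0-t).$$

Then $\psi^\epsilon<\psi$ for $t\le t_0$, except at $(r_0,t_0)$.

Suppose the assertion fails, and take $\epsilon$ small. By continuity of $u_r$, on a small backward cylinder we have

$$\psi^\epsilon_t-\Delta_p\psi^\epsilon\le-|u_r|^q=u_t-\Delta_pu .$$

On its parabolic boundary $u-\psi^\epsilon\ge c>0$. The weak comparison principle for $\partial_t-\Delta_p$ gives $u-\psi^\epsilon\ge c$ at $(r_0,t_0)$, a contradiction. Maxima are treated in the same way. ∎

Let $V(r,t,\theta)$ be a family of regular functions, with $V$ and $A(V_r)$ jointly $C^1$ and $V_\theta>0$. Where possible, define the *label* $\theta(r,t)$ and the *speed* $H$ by

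$$u=V(r,t,\theta(r,t)),\qquad H=\frac{F[V]-V_t}{V_\theta}.$$

Thus $\theta_r=(u_r-V_r)/V_\theta$. Superscripts $\pm$ denote values at two points $r^\pm$, taken at the same time.

**Lemma 3.2.** *Let $\lambda\in C^1$, and suppose that $\theta(r^+,t)-\theta(r^-,t)-\lambda(t)$ has a local maximum at $(r^+,r^-,t_0)$, with $t_0>0$. If $V_r\ne0$ at one of the two points, then $\lambda'(t_0)\le H^+-H^-$.*

*Proof.* Suppose $V_r\neq0$ at $r^+$; the other case is symmetric. There $u_r=V_r\neq 0$, so $u$ is smooth nearby and $\eta(t)=\theta(r^+,t)$ is $C^1$. Since $V(\cdot,t_0,\theta^+)$ touches $u(\cdot,t_0)$ from above at $r^+$,

$$V_t+V_\theta\eta'=u_t=F[u]\le F[V].$$

That is, $\eta'(t_0)\le H^+$.

For a suitable constant $c$, the regular function $V(r,t,\eta(t)-\lambda(t)+c)$ touches $u$ from below at $(r^-,t_0)$. Lemma 3.1 gives $\eta'(t_0)-\lambda'(t_0)\ge H^-$. ∎

In particular, at a positive local maximum of $e^{-\gamma t}(\theta^+-\theta^-)$ where $V_r\ne0$ at one of the two points,

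$$\gamma(\theta^+-\theta^-)\le H^+-H^-. \tag{3.2}$$

**Lemma 3.3.** *If $r_0,t_0>0$ and $u(r_0,t_0)>0$, then $u_r(r_0,t_0)<0$.*

*Proof.* Since $u\to0$ at infinity, there are $r_1>r_0$ and $t_1\in(0,t_0)$ with $u_r(r_1,t)\le-c<0$ on $[t_1,t_0]$. Let $\rho(t)$ be affine with $\rho(t_1)=r_1$ and $\rho(t_0)=r_0/2$. Put

$$W=\epsilon\,(r-\rho(t))_+^{2/m},\qquad V=\theta-\int_0^rW .$$

Then $H=-(W^m)_r-nW^m/r-W^q+|\rho'|W$. For small $\epsilon$, this is nonincreasing in $r$ on $[0,r_1]$, and $\theta_r=u_r+W<0$ at $r=r_1$.

Suppose $e^{-t}(\theta^+-\theta^-)$ has a positive maximum over $0\le r^-\le r^+\le r_1$, $t_1\le t\le t_0$. At the maximum, $t>t_1$ and $\rho(t)<r^+<r_1$. So (3.2) gives $H^+>H^-$, a contradiction. Thus $\theta$ is nonincreasing in $r$, and $u_r(r_0,t_0)\le-W(r_0,t_0)<0$. ∎

## 4. Comparison with dilated profiles

Let $U(r,\theta)=\theta^\alpha f(r\theta^\beta)$. Where $U>0$ we have $U_\theta=\theta^{\alpha-1}h>0$. For a function $k(t)\ge0$ and $v=u+\text{const}$, define $\theta$ and $\xi$ by

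$$v=U(kr,\theta),\qquad \xi=kr\theta^\beta .$$

Equivalently,

$$b(\xi)=kr\,v^{\beta/\alpha},\qquad \theta=\big(v/f(\xi)\big)^{1/\alpha}. \tag{4.1}$$

By Proposition 2.1(a), the label is defined wherever $v>0$, subject to $(kr)^\mu v<K$ when $\beta>0$.

For $k>0$, the family $V=U(kr,\theta)-\text{const}$ satisfies the assumptions of Lemma 3.2. Using $\Delta_pf=w^q-h$, we find

$$H=H(\xi,\theta)=-k^p+(k^p-k^q)\,g(\xi)+\frac{k'}k\,\theta X(\xi), \tag{4.2}$$

$$|V_r|=k\,v^{1/(p-q)}\,\big(wf^{-1/(p-q)}\big)(\xi). \tag{4.3}$$

**Lemma 4.1.** *Fix a time at which $k>0$, $k\ne1$ and $(k-1)k'\le0$. Suppose that $(k-1)(\xi^+-\xi^-)\le0$. Suppose also that, for some $l\in[0,1]$ and all $r$ between $r^-$ and $r^+$,*

$$\theta\ge\theta^-,\qquad |k'|k^{l-1}\,r^l\,v^{(1+\beta l)/\alpha}\le c_*|k^p-k^q| .$$

*Then $H^+-H^-\le\dfrac{k'}k\,X(\xi^+)\,(\theta^+-\theta^-)$.*

*Proof.* Each $\xi$ strictly between $\xi^-$ and $\xi^+$ is attained at some intermediate $r$. By Proposition 2.1(c) and (4.1),

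$$\frac{|k'|}k\theta^-X'(\xi)\le\frac{|k'|}{c_*k}\,\theta f^{1/\alpha}b^{\,l}g'(\xi)=\frac{|k'|k^{l-1}}{c_*}\,r^lv^{(1+\beta l)/\alpha}g'(\xi)\le|k^p-k^q|\,g'(\xi).$$

So $(k-1)\,\partial_\xi H(\xi,\theta^-)\ge0$ on this interval, and $H(\xi^+,\theta^-)\le H^-$. Therefore $H^+-H^-\le H(\xi^+,\theta^+)-H(\xi^+,\theta^-)$, which is the claim. ∎

Put

$$\theta_0(t)=\Big(\frac{u(0,t)}{f(0)}\Big)^{1/\alpha},\qquad \Lambda_l(t)=\sup_{r>0}\,r^l\,u(r,t)^{(1+\beta l)/\alpha}.$$

Here $1+\beta l>0$ by (1.3). We shall impose the condition

$$|k'|\,k^{l-1}\Lambda_l(t)\le\tfrac12c_*\,|k^p-k^q|. \tag{C}$$

Let $0<t_1<t_2<T$, where for now $T\le\infty$.

**Proposition 4.2.** *Let $k:[t_1,t_2]\to[0,1)$ be continuous, piecewise $C^1$ and nondecreasing, and let it vanish exactly at $t_1$. Suppose that at each $t>t_1$ its left derivative satisfies (C) for some $l\in[0,1]$. Then $u(r,t)\le U(k(t)r,\theta_0(t))$ for $t_1\le t\le t_2$.*

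*Proof.* Let $v=u-\epsilon$ with $0<2\epsilon<u(0,t_2)$. By Lemma 3.3, $|u_r|\ge c>0$ on the compact set $\{\epsilon\le u\le2\epsilon,\ t_1\le t\le t_2\}$. By (4.3) and Proposition 2.1(b), $|V_r|\le Cv^{1/(p-q)}$. So we can fix $\eta\in(0,\epsilon)$ such that $\theta_r<0$ wherever $v=\eta$ and $\theta$ is defined.

Let $G=\{v\ge\eta,\ t_1\le t\le t_2\}$. Assume first that $\theta$ is defined on all of this compact set. Then $X(\xi)\le C\xi\le Ck$ on $G$, so we may choose $\gamma>\sup_G(k'/k)X(\xi)$.

Suppose that $e^{-\gamma t}(\theta^+-\theta^-)$ has a positive maximum over pairs $r^-\le r^+$ in $G$. At the maximum:

* $t>t_1$, because $\theta(\cdot,t_1)=(v/f(0))^{1/\alpha}$ is nonincreasing.
* $v(r^+,t)>\eta$, because $\theta_r<0$ where $v=\eta$. Also $r^+>0$, so $V_r\neq0$ there.
* $\theta\ge\theta^-$ on $[r^-,r^+]$, by maximality.
* $\xi^+\ge\xi^-$. For $\beta\ge0$ this follows from $\xi=kr\theta^\beta$, and for $\beta<0$ from (4.1).

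Lemma 4.1 now contradicts (3.2). So $\theta$ is nonincreasing in $r$. Hence $\theta\le\theta_0$, that is, $v\le U(kr,\theta_0)$ on $G$.

If $\beta>0$, we must still show that $\theta$ is defined on $G$. Otherwise there is a first time at which $(kr)^\mu v=K$ somewhere in $G$. The bound just proved holds before that time, and by continuity at that time. But $(kr)^\mu U(kr,\theta_0)<K$, a contradiction.

Thus $u\le U(kr,\theta_0)+2\epsilon$ for all $r$. Let $\epsilon\to0$. ∎

**Proposition 4.3.** *Let $k:(t_1,t_2]\to(1,\infty)$ be $C^1$ and nonincreasing, with $k(t_1+)=\infty$, and let it satisfy (C) with $l=0$. If $\beta>0$, assume also that $\phi=r^\mu u$ is nondecreasing in $r$, with limit $K$, for each $t\in[t_1,t_2]$. Then $u(r,t)\ge U(k(t)r,\theta_0(t))$ for $t_1<t\le t_2$.*

*Proof.* Let $v=u+\epsilon$. If $\beta>0$, take $\epsilon=0$. If $\beta\le0$, take $\epsilon>0$ so small that $v^{1/\alpha}\le2\Lambda_0$ on $[t_1,t_2]$.

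In both cases $rv^{\beta/\alpha}$ is nondecreasing in $r$. By (4.1), $\theta$ is defined on an interval $[0,\rho(t))$, and $\xi$ is nondecreasing on it. We have $\rho=\infty$ if $\beta\le0$, and $\phi(\rho(t),t)=Kk^{-\mu}$ if $\beta>0$.

*Step 1: $\theta_r>0$ near $r=\rho(t)$, locally uniformly in $t>t_1$.*

If $\beta\le0$, then (4.1) and (4.3) give $|V_r|\ge c>0$ for large $r$. On the other hand, $u_r\to0$ uniformly as $r\to\infty$, by (3.1) and (F2).

If $\beta>0$, we first show that $\phi_r>0$ wherever $r>0$ and $\phi<K$. At a zero of $\phi_r$ we have $u_r=-\mu u/r\ne0$. So near this point $\phi$ is smooth and solves an equation

$$\phi_t=a_1(r,\phi,\phi_r)\,\phi_{rr}+a_0(r,\phi,\phi_r),\qquad a_1>0.$$

By (1.4), $a_0(r,\phi,0)=r^{1/\beta}\phi J(\phi)$. The point is a minimum of $\phi_r$, so $\phi_{rr}=0$, $\phi_{rrr}\ge0$ and $\phi_{rt}\le0$. Differentiating the equation gives $\phi_{rt}\ge\beta^{-1}r^{1/\beta-1}\phi J(\phi)>0$, a contradiction.

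Hence $\rho$ is continuous, and $r|u_r|/u<\mu$ at $r=\rho(t)$. Since $r|V_r|/u=\sigma(\xi)\to\mu$ as $r\to\rho(t)$, Step 1 follows.

*Step 2: the function $D(t)=\sup_{r^+\le r^-}(\theta^+-\theta^-)$ is nonincreasing.*

Suppose $D(t'')>D(t')$ with $t_1<t'<t''$. For small $\gamma>0$, Step 1 shows that $e^{-\gamma t}(\theta^+-\theta^-)$ attains a positive maximum over $r^+\le r^-$, $t'\le t\le t''$, at a time $t>t'$. There $r^->0$, $\xi^+\le\xi^-$, and $\theta\ge\theta^-$ on $[r^+,r^-]$. Since $k'\le0$, Lemma 4.1 gives $H^+\le H^-$. This contradicts (3.2).

*Step 3: $D(t)\to0$ as $t\downarrow t_1$.*

For $t$ near $t_1$, the function $v$ lies between two positive constants on $[0,\rho(t))$. When $\beta>0$ this holds because $\rho(t)\to0$.

If $D(t)>0$, a maximizing pair has $\theta_r(r^-,t)=0$, so $|V_r|=|u_r|\le C$ at $r^-$. Since $k\to\infty$, (4.3) and Proposition 2.1(b) force $\xi^-\to0$. By (4.1), $\xi^+$ and $r^\pm$ also tend to $0$, and $\theta^+$ and $\theta^-$ have the same limit.

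Steps 2 and 3 give $D\equiv0$. Hence $\theta\ge\theta_0$, and $u+\epsilon\ge U(kr,\theta_0)$ for $r<\rho(t)$. If $\beta\le0$, let $\epsilon\to0$. If $\beta>0$ and $r\ge\rho(t)$, then $u\ge K(kr)^{-\mu}>U(kr,\theta_0)$. ∎

**Lemma 4.4.** *Let $k>0$ be $C^1$ on a subinterval of $(0,T)$. If $u\le U(kr,\theta_0)$ there, then $\theta_0+\int k^p\,dt$ is nonincreasing. If $u\ge U(kr,\theta_0)$, it is nondecreasing.*

*Proof.* In the first case, let $\lambda\in C^1$ touch $\theta_0$ from above at $t_0$. Then $U(k(t)r,\lambda(t))$ touches $u$ from above at $(0,t_0)$. Lemma 3.1 and (4.2) give $\lambda'(t_0)\le H(0,\theta_0)=-k(t_0)^p$. Thus $\theta_0'\le-k^p$ in the viscosity sense, which is the claim. The second case is symmetric. ∎

### Proof of Theorem 2

The first part of the argument is valid for every $\beta$.

Since $1+\beta q=(1-q)\alpha$ and $s>\sigma_0$, there is $l\in(q,1)$ with $s(1+\beta l)\ge\alpha l$. By (3.1), $\Lambda_l$ is bounded. Fix $0<t_1<t_2<T$. For small $\eta>0$, the function

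$$k_-(t)=\eta\,(t-t_1)^{1/(l-q)}$$

is less than $1$ and satisfies (C) on $[t_1,t_2]$, because $k_-'k_-^{l-1}=\eta^{l-q}k_-^q/(l-q)$. Continue $k_-$ to $[t_2,T)$ by

$$k'=-c_1\,\frac{k\,(k^p-k^q)}{\theta_0(t)},\qquad c_1=\tfrac12c_*f(0)^{-1/\alpha}. \tag{4.4}$$

This is (C) with $l=0$ and equality. The function $k_-$ increases and stays below $1$. Proposition 4.2 gives

$$u(r,t)\le U(k_-(t)r,\theta_0(t)),\qquad t_2\le t<T. \tag{4.5}$$

By Lemma 4.4, $\theta_0$ decreases at least linearly, so $T<\infty$. Since $\theta_0(T)=0$, the same lemma gives $\theta_0(t)\ge k_-(t)^p\,\tau$.

Now let $\beta\le0$. In the variable $\omega=c_1\int_{t_2}^t dt'/\theta_0(t')$, equation (4.4) becomes

$$\frac{dk}{d\omega}=-k\,(k^p-k^q).$$

The right side is superlinear, so there is a decreasing solution $k_+>1$ with $k_+(t_2+)=\infty$. Proposition 4.3 and Lemma 4.4 give, for $t_2<t<T$,

$$U(k_+r,\theta_0)\le u\le U(k_-r,\theta_0),\qquad k_-^p\le\frac{\theta_0}\tau\le k_+^p. \tag{4.6}$$

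Thus $\theta_0\le C\tau$ near $T$, so $\omega\to\infty$. The autonomous equation gives $|k_\pm-1|\le Ce^{-(p-q)\omega}$ for $\omega\ge1$. So eventually $\theta_0\le2\tau$, and $\omega\ge\frac{c_1}2\log\frac1\tau-C$.

Hence $k_\pm$ and $\theta_0/\tau$ are all $1+O(\tau^\delta)$, with $\delta=c_1(p-q)/2$. Inserting this in (4.6) proves the theorem. ∎

## 5. Proof of Theorem 3

Now $\beta>0$, and $u_0$ is any function satisfying (H). Equation (1.1) is invariant under

$$u\mapsto\lambda^{-\alpha}u(\lambda^{-\beta}x,\ t_*+\lambda t). \tag{5.1}$$

**Step 1: two-sided bounds.** Compare $u$ with the radial solution whose datum is the right side of (3.1), and apply (4.5) to that solution. This shows that $T<\infty$. Fix $t_0\in(0,T)$ and take $t_2<t_0$ in (4.5). Together with (F3) and $U(r,\theta)<Kr^{-\mu}$, we get

$$u\le C|x|^{-\mu},\qquad |\nabla u^{-1/\mu}|\le C\qquad (t_0\le t<T).$$

The second bound also shows that $u>0$ everywhere for these times. Both bounds are invariant under (5.1).

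Apply (5.1) with $t_*\in[t_0,T)$ and $\lambda=\|u(t_*)\|_\infty^{1/\alpha}$. The new initial datum has maximum $1$, attained in a fixed ball. By the two bounds, it lies between $c(1+|x|)^{-\mu}$ and $C(1+|x|)^{-\mu}$. By comparison, its extinction time $(T-t_*)/\lambda$ lies between two positive constants. Hence

$$u(x,t)\asymp\big(|x|+\tau^{-\beta}\big)^{-\mu},\qquad t_0\le t<T. \tag{5.2}$$

**Step 2: the tail.** Let $\phi=|x|^\mu u$. We claim that

$$\limsup\phi\le K\quad\text{as }(t-t_0)|x|^{1/\beta}\to\infty, \tag{5.3}$$

$$\liminf\phi\ge K\quad\text{as }\min\{t-t_0,\,T-t\}\,|x|^{1/\beta}\to\infty. \tag{5.4}$$

Let $\kappa$ be the upper limit in (5.3). By (5.2), $0<\kappa<\infty$. Take a sequence $(x_j,t_j)$ that realizes it, with $x_j/|x_j|\to y_0$. The functions

$$u_j(y,t)=|x_j|^\mu\,u\big(|x_j|y,\ t_j+|x_j|^{-1/\beta}t\big)$$

solve (1.1). They satisfy $u_j\le\kappa|y|^{-\mu}+o(1)$ uniformly near $(y_0,0)$, and $u_j(x_j/|x_j|,0)\to\kappa$.

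Therefore $u_j-\kappa|y|^{-\mu}-|y-y_0|^4-t^2$ has local maxima converging to $(y_0,0)$. The gradient of $u_j$ does not vanish at these points. Testing the equation there and letting $j\to\infty$ gives $F[\kappa|y|^{-\mu}](y_0)\ge0$. By (1.4), $\kappa\le K$.

The proof of (5.4) is the same, with minima. The lower limit is positive and finite by (5.2).

**Step 3: blow-up limits are radial.** Fix $t'\in(t_0,T)$. By Step 2, $\phi(x,t')\to K$ as $|x|\to\infty$. Let $\Pi=\{x\cdot e>d\}$ with $|e|=1$ and $d>0$, and let $x^*$ be the reflection of $x$ in $\partial\Pi$. For $x\in\Pi$ we have $|x^*|<|x|$ and $|x|>d$.

Given $\eta>0$, choose $\rho$ such that $|\phi(x,t')-K|\le\eta$ for $|x|\ge\rho$. Let $x\in\Pi$. If $|x^*|\ge\rho$, then $u(x,t')-u(x^*,t')\le2\eta d^{-\mu}$. If $|x^*|<\rho$ and $d$ is large, this difference is negative. Comparison in $\Pi$ therefore gives

$$\sup_{x\in\Pi,\ t\ge t'}\big(u(x,t)-u(x^*,t)\big)\le o(d^{-\mu})\qquad\text{as }d\to\infty. \tag{5.5}$$

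Let $u^\lambda(y,t)=\lambda^{-\alpha}u(\lambda^{-\beta}y,T+\lambda t)$. By Step 1, for each $t<0$ and small $\lambda$, the functions $u^\lambda(\cdot,t)$ are uniformly bounded, uniformly Lipschitz and uniformly small at infinity. So any sequence $\lambda\to0$ has a subsequence along which they converge uniformly at $t=-1,-2,\dots$. By $L^\infty$ contraction, they converge uniformly at every $t<0$ to a solution $\hat u$ of (1.1) on $\mathbb R^N\times(-\infty,0)$.

Apply (5.5) with $d=\lambda^{-\beta}d'$, where $d'>0$ is fixed. The rescaled error is $\lambda^{-\alpha}o(\lambda^{\beta\mu})=o(1)$. Hence $\hat u(y,t)\le\hat u(y^*,t)$ whenever $|y^*|<|y|$. So $\hat u$ is radial and nonincreasing.

From now on write $\phi=r^\mu\hat u$. By (5.2)–(5.4),

$$\hat u\asymp\big(r+|t|^{-\beta}\big)^{-\mu},\qquad \phi\le K,\qquad \phi\to K\ \text{ as }\ |t|\,r^{1/\beta}\to\infty. \tag{5.6}$$

After a time shift, the results of Sections 3 and 4 apply to $\hat u$.

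**Step 4: $\phi$ is nondecreasing in $r$.** Use the family $V=e^\theta r^{-\mu}$ on $r>0$. Its label is $\theta=\log\phi$ and, by (1.4), its speed is $H=r^{1/\beta}J(\phi)$. For $\phi\le K$ we have

$$J(\phi)\ge0,\qquad \phi J'(\phi)\le-(q-m)\mu^q\phi^{q-1}.$$

Also $r^{1/\beta}\phi^{q-1}=r^{-q}\hat u^{q-1}\ge c/|t|$ by (5.6). So there is $\gamma>0$ such that, whenever $r^+<r^-$ and $\theta^+>\theta^-$,

$$H^+-H^-\le(r^+)^{1/\beta}\big(J(\phi^+)-J(\phi^-)\big)\le-\frac{2\gamma}{|t|}\,(\theta^+-\theta^-). \tag{5.7}$$

By (5.6), $D(t)=\sup_{r^+\le r^-}(\theta^+-\theta^-)$ is bounded on $(-\infty,0)$.

Fix $t_1<t_2<0$, and consider $|t|^{-\gamma}(\theta^+-\theta^-)$ for $0<r^+\le r^-$ and $t_1\le t\le t_2$. Its upper limit is nonpositive as $r^-\to\infty$, by (5.6). The same is true as $r^+\to0$, since $\hat u$ is positive and continuous. So a positive supremum is attained.

If it were attained at a time $t>t_1$, Lemma 3.2 would give $H^+-H^-\ge-\gamma(\theta^+-\theta^-)/|t|$, contradicting (5.7). Therefore

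$$|t_2|^{-\gamma}D(t_2)\le|t_1|^{-\gamma}D(t_1).$$

Letting $t_1\to-\infty$ gives $D\equiv0$.

**Step 5: identification of the limit.** By (5.6), the quantities $\Lambda_0$ and $\Lambda_1$ associated with $\hat u$ are at most $C|t|$. Fix a small $c>0$. For $t_1<0$, let $k_-\in(0,1)$ and $k_+>1$ be the solutions on $(t_1,0)$ of

$$k_-'=\frac{c\,(k_-^q-k_-^p)}{|t|},\quad k_-(t_1)=0;\qquad\quad k_+'=-\frac{c\,k_+(k_+^p-k_+^q)}{|t|},\quad k_+(t_1+)=\infty .$$

The positive solution $k_-$ exists because $q<1$. These functions satisfy (C), with $l=1$ and $l=0$ respectively. By Step 4, Propositions 4.2 and 4.3 both apply, and

$$U(k_+r,\theta_0)\le\hat u\le U(k_-r,\theta_0).$$

For fixed $t$ we have $k_\pm(t)\to1$ as $t_1\to-\infty$, because $\int_{t_1}^t dt'/|t'|\to\infty$. Thus $\hat u=U(r,\theta_0(t))$. Lemma 4.4 with $k=1$ gives $\theta_0'=-1$, and $\theta_0(0-)=0$ by (5.6). Hence $\hat u=U(r,|t|)$.

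The limit does not depend on the subsequence, so $u^\lambda(\cdot,-1)\to f(|\cdot|)$ uniformly as $\lambda\to0$. Since $f>0$, this gives convergence of the relative error on $\{|x|\tau^\beta\le\rho\}$ for every $\rho$.

On $\{|x|\tau^\beta\ge\rho\}$, with $\rho$ large and $t$ near $T$, both $|x|^\mu u$ and $|x|^\mu\tau^\alpha f(|x|\tau^\beta)$ are as close to $K$ as we wish. This follows from Step 2 and Proposition 2.1, and completes the proof. ∎

## 6. Proof of Theorem 1

Existence is Proposition 2.1. Theorems 2 and 3 were proved for the profile $f$ constructed there, without using uniqueness.

Let $\tilde f$ be any profile with $\tilde f=O(r^{-s})$ for some $s>\sigma_0$. If $\tilde f'(r)=0$ at some $r>0$, then $\tilde z$ has a minimum there, and (2.1) gives $\tilde f(r)=0$. Also $\tilde h\le\alpha\tilde f(0)$: this is clear for $\beta\ge0$, and follows from Lemma 2.2 for $\beta<0$. Hence $|\tilde f'|^q\le\alpha\tilde f(0)$, and $\tilde f(|x|)$ satisfies (H).

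The function $\tilde u=(1-t)^\alpha\tilde f(|x|(1-t)^\beta)$ solves (1.1) for $0<t<1$. For $p=2$ it is a classical solution. For $p<2$ it is classical where $\nabla\tilde u\ne0$, and $\tilde u_t=0$ at its critical points with $x\neq0$. At $x=0$ we have $\tilde u_t<0$, and $\tilde u(0,t)-\tilde u(x,t)\asymp|x|^{p/(p-1)}$. So no test function admissible in the sense of [13] touches $\tilde u$ from below there, exactly as in [10, Lemma 2.3].

Thus $\tilde u$ is the solution with datum $\tilde f(|x|)$, and its extinction time is $1$. Its rescaling $\tau^{-\alpha}\tilde u(\tau^{-\beta}y,t)$ equals $\tilde f(|y|)$ for every $t$. By Theorem 2 or Theorem 3, $\tilde f=f$. ∎

## References

1. B. Andrews, J. Clutterbuck, Lipschitz bounds for solutions of quasilinear parabolic equations in one space variable, *J. Differential Equations* 246 (2009).
2. S. Benachour, Ph. Laurençot, D. Schmitt, Ph. Souplet, Extinction and non-extinction for viscous Hamilton–Jacobi equations in $\mathbb R^N$, *Asymptot. Anal.* 31 (2002).
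3. E. DiBenedetto, A. Friedman, Hölder estimates for nonlinear degenerate parabolic systems, *J. Reine Angew. Math.* 357 (1985). See also E. DiBenedetto, *Degenerate Parabolic Equations*, Springer, 1993, Chapter IX.
4. A. Friedman, B. McLeod, Blow-up of positive solutions of semilinear heat equations, *Indiana Univ. Math. J.* 34 (1985).
5. V. A. Galaktionov, *Geometric Sturmian Theory of Nonlinear Parabolic Equations and Applications*, Chapman & Hall/CRC, 2004.
6. B. H. Gilding, M. Guedda, R. Kersner, The Cauchy problem for $u_t=\Delta u+|\nabla u|^q$, *J. Math. Anal. Appl.* 284 (2003).
7. R. G. Iagar, Ph. Laurençot, Positivity, decay, and extinction for a singular diffusion equation with gradient absorption, arXiv:1104.1513.
8. R. G. Iagar, Ph. Laurençot, Self-similar extinction for a diffusive Hamilton–Jacobi equation with critical absorption, arXiv:1606.01724.
9. R. G. Iagar, Ph. Laurençot, Classification of extinction profiles for a one-dimensional diffusive Hamilton–Jacobi equation with critical absorption, arXiv:1606.00172.
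10. R. G. Iagar, Ph. Laurençot, Extinction for a singular diffusion equation with strong gradient absorption revisited, arXiv:1711.09719.
11. R. G. Iagar, Ph. Laurençot, Second order asymptotics and uniqueness for self-similar profiles to a singular diffusion equation with gradient absorption, arXiv:2406.11518.
12. R. G. Iagar, Ph. Laurençot, C. Stinner, Instantaneous shrinking and single point extinction for viscous Hamilton–Jacobi equations with fast diffusion, arXiv:1510.00500.
13. M. Ohnuma, K. Sato, Singular degenerate parabolic equations with applications to the $p$-Laplace diffusion equation, *Comm. Partial Differential Equations* 22 (1997).
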